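\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{splitagain}{Theorem \ref{split}}
\newtheorem*{mainagain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\bg}{{\overline\gamma}}

\begin{document}

\title[Hyperbolicity of lifts of filling geodesics]
{A short proof of hyperbolicity for lifts of filling geodesics to Seifert-fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Cremaschi and Rodr\'iguez-Migueles showed that a link in an orientable Seifert-fibered space has a hyperbolic complement of finite volume whenever it projects injectively to a filling system of closed geodesics in the hyperbolic base orbifold. We give a short proof. A convex function on the hyperbolic plane splits the preimage of each cyclic subgroup of the orbifold group as a free product of a peripheral group and a free group. Atoroidality then follows from Kurosh's theorem.

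\section{Introduction}

Let $\gamma$ be a closed geodesic on a hyperbolic surface $\Sigma$ of finite area. Its tangent lines trace out a knot $\widehat\gamma$, the canonical lift, in the projective tangent bundle $PT^1(\Sigma)$. The following result was folklore until Foulon and Hasselblatt published a proof.

\begin{theorem}[Foulon--Hasselblatt, \cite{FH}]\label{FHthm}
If $\gamma$ fills $\Sigma$, then $PT^1(\Sigma)\setminus\widehat\gamma$ carries a complete hyperbolic metric of finite volume.
\end{theorem}

Their argument uses the geodesic flow to see that the preimage of $\widehat\gamma$ in the universal cover has a complement with free fundamental group. Fenley, Pinsky and Shannon \cite{FPS} have recently treated filling periodic orbits of other Anosov flows. An arbitrary lift $\bg$ of $\gamma$, however, does not come with a flow. Such lifts were dealt with by Cremaschi and Rodr\'iguez-Migueles \cite{CR}, who attribute the question, and a geometric proof of Theorem \ref{FHthm}, to Calegari \cite{Cal}. They allow $\bg$ to be a link in any orientable Seifert-fibered space $M$ over a hyperbolic orbifold $\OO=\HH/\Gamma$.

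The proof in \cite{CR} has several stages. One passes to a finite cover whose base is a surface, builds a triangulation adapted to $\gamma$, and exhausts the universal cover by prisms over the triangles. An induction with Wirtinger presentations then gives the freeness statement, and with it the unknottedness of each lifted component. Finally, tori in $M_\bg=M\setminus\bg$ are excluded by three different arguments, according to the rank of their image in $\pi_1(M)$. The last of these relies on the classification of essential surfaces in $M$.

We replace all of these stages by one computation. Let $\rho\colon\pi_1(M_\bg)\to\pi_1(M)\to\Gamma$ be the natural surjection. It sends every $\Z^2$ subgroup to a cyclic group, so it is enough to understand preimages of cyclic groups.

\begin{theorem}\label{split}
Let $\bg\subset M$ project injectively to a filling geodesic multi-curve in $\OO$. For every cyclic subgroup $H\le\Gamma$ we have $\rho^{-1}(H)=P*F$, where $F$ is free and $P$ is a peripheral, possibly trivial, subgroup of $\pi_1(M_\bg)$.
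\end{theorem}

The main theorem of \cite{CR} follows in a few lines from this and from Thurston's hyperbolization theorem, which the earlier proof also uses.

\begin{theorem}[{Cremaschi--Rodr\'iguez-Migueles, \cite[Theorem 1.3]{CR}}]\label{main}
Let $M$ be an orientable Seifert-fibered space whose base is a hyperbolic $2$-orbifold $\OO$. If a link $\bg\subset M$ projects injectively to a filling geodesic multi-curve $\gamma\subset\OO$, then $M_\bg$ carries a complete hyperbolic metric of finite volume.
\end{theorem}

To prove Theorem \ref{split}, we sweep out the cover associated to $H$ by moving away from the point, cusp or axis that $H$ preserves. By convexity the lifted link has no maxima during the sweep, so its complement only acquires $1$-handles. Cone points, non-orientable bases and crossings of more than two strands need no separate reduction, and no torus has to be compressed or isotoped.

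Two of the ideas are well known. Morse theory for the distance from a point shows that a locally finite family of disjoint geodesics in $\mathbb H^3$ is a trivial link; see for instance the introduction of Freedman--Gabai \cite{FG}. That argument is the model for ours. The fact that a minimum of a link gives a $1$-handle of its complement is also classical, see \cite[Section 6.2]{GS}, and we include its proof as Lemma \ref{morse}. What appears to be new is the use of such a sweep in the covers associated to all cyclic subgroups of $\Gamma$, which handles every torus at once. The volume estimates of \cite{CR} are not discussed here.

\medskip
\noindent\textbf{Outline:} Section \ref{background} fixes conventions and states the classical results that we quote. Section \ref{proofs} contains two lemmas and the proofs of Theorems \ref{split} and \ref{main}.

\section{Seifert-fibered spaces and hyperbolic orbifolds}\label{background}

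Throughout, $\OO=\HH/\Gamma$ for a discrete group $\Gamma$ of isometries, which may reverse orientation. As in \cite{CR}, the only singularities are cone points, so $\Gamma$ contains no reflection. We take $\OO$ of finite area, so that its punctures are cusps; Remark \ref{funnels} covers funnels and geodesic boundary.

An element $g\ne1$ of $\Gamma$ is a rotation of finite order, a parabolic corresponding to a cusp, or \emph{axial}, that is, a hyperbolic isometry or a glide reflection. Since there are no reflections, the centralizer of $g$ in $\Gamma$ acts faithfully and discretely by rotations of a circle, by translations of a horocycle, or by translations of the axis, respectively. Hence \emph{every abelian subgroup of $\Gamma$ is cyclic}. The group $\Gamma$ is non-elementary, so it is not virtually abelian.

Let $p\colon M\to\OO$ be an orientable Seifert-fibered space, with an end $T^2\times[0,\infty)$ over each cusp. A regular fiber generates the kernel of an exact sequence
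\[
1\to\Z\to\pi_1(M)\to\Gamma\to1,
\]
and the cover corresponding to this kernel is $\HH\times\Sone$; see \cite[Section 3]{Sco}. Thus
\[
M=(\HH\times\Sone)/\Gamma,
\]
where $\Gamma$ acts freely, by bundle maps covering its action on $\HH$. In particular $M$ is covered by $\R^3$, and so it is irreducible \cite[Section 1.1]{Ha}.

If $X$ is a compact $3$-manifold, a subgroup of $\pi_1(X)=\pi_1(\operatorname{int}X)$ is \emph{peripheral} if it is conjugate into the image of the fundamental group of a component of $\partial X$.

\begin{theorem}[{Thurston, \cite[Section 2]{Thu}; see also \cite{Kap}}]\label{thurston}
Let $X$ be a compact, orientable, irreducible $3$-manifold whose boundary is a non-empty union of tori. Suppose that $\pi_1(X)$ is not virtually abelian and that all of its $\Z^2$ subgroups are peripheral. Then the interior of $X$ carries a complete hyperbolic metric of finite volume.
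\end{theorem}

\begin{theorem}[{Kurosh, see \cite[Section IV.1]{LS}}]\label{kurosh}
Every subgroup of a free product $P*F$ is a free product of a free group and of conjugates of subgroups of $P$ and of $F$. In particular, if $F$ is free, then every $\Z^2$ subgroup of $P*F$ is conjugate into $P$.
\end{theorem}

\section{Hyperbolicity of the complement of a lift}\label{proofs}

We begin by spelling out the hypotheses of Theorem \ref{main}. A \emph{geodesic multi-curve} is a finite family of closed geodesics $\gamma\colon\coprod_{i=1}^n\Sone\to\OO$. We use the same symbol for a curve and its image.

\begin{definition}
A link $\bg\colon\coprod_{i=1}^n\Sone\hookrightarrow M$ \emph{projects injectively} to $\gamma$ if $p\circ\bg=\gamma$ and the restriction of $p$ to $\bg$ is injective outside a finite set. (In \cite{CR} the crossings of $\gamma$ are also required to be double points. We do not need this.)
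\end{definition}

\begin{definition}
The multi-curve $\gamma$ is \emph{filling} if it avoids the cone points and each component of $\OO\setminus\gamma$ is a disk, a disk with one cone point, or a disk with one puncture of $\OO$.
\end{definition}

Let $\G$ be the family of geodesic lines of $\HH$ lying over $\gamma$. It is locally finite and $\Gamma$-invariant. Since $\bg$ projects injectively, its preimage in $\HH\times\Sone$ is a disjoint union of graphs of maps $\ell\to\Sone$, with \emph{exactly one graph over each line $\ell\in\G$}. After a small isotopy of $\bg$ along the fibers, we may assume that these maps are smooth.

The filling hypothesis has the following consequence.

\begin{lemma}\label{cross}
If $\gamma$ is filling and $g\in\Gamma$ is axial, then some line of $\G$ crosses the axis $a$ of $g$ transversely.
\end{lemma}

\begin{proof}
Suppose not. As $\G$ is locally finite and $a/\langle g\rangle$ is compact, there is $\delta>0$ such that all lines of $\G\setminus\{a\}$ are at distance more than $\delta$ from $a$. Either curve at constant distance $\delta$ from $a$ is then $g^2$-invariant and misses every line of $\G$. So the hyperbolic isometry $g^2$ stabilizes a component $R$ of $\HH\setminus\bigcup\G$. But the stabilizer of $R$ is the image of the orbifold fundamental group of a component of $\OO\setminus\gamma$. It is therefore finite or generated by a parabolic, a contradiction.
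\end{proof}

The second lemma describes a sweep in which the link has only minima.

\begin{lemma}\label{morse}
Let $W$ be a $3$-manifold without boundary, $L\subset W$ a properly embedded smooth $1$-manifold without boundary, and $f\colon W\to\R$ a smooth function. Put $Y_t=\{f\le t\}\setminus L$. Suppose that, for some $r\in\R$:
\begin{enumerate}
\item[(i)] the restriction $f\colon\{f\ge r\}\to[r,\infty)$ is proper and has no critical points;
\item[(ii)] every critical point of $f|_L$ in $\{f\ge r\}$ is a non-degenerate local minimum;
\item[(iii)] $r$ is not a critical value of $f|_L$, and $Y_r$ is non-empty and connected.
\end{enumerate}
Then $\pi_1(W\setminus L)=\pi_1(Y_r)*F$ with $F$ free, the first factor being embedded by inclusion.
\end{lemma}

\begin{proof}
By (i) and (ii), each slab $f^{-1}[s,t]$ with $s\ge r$ contains finitely many critical points of $f|_L$. If it contains none, a partition of unity gives a vector field $V$ on the slab that is tangent to $L$ and has $df(V)=1$. Its flow shows that $Y_t$ deformation retracts to $Y_s$.

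Now let $c>r$ be a critical value of $f|_L$, and take $s<c<t$ close to $c$. Near each critical point at level $c$ there are coordinates in which
\[
f=c+z,\qquad L=\{y=0,\ z=x^2\}.
\]
So the component $\alpha_j$ of $L\cap f^{-1}[s,t]$ through this point is a small arc, parallel into the top level across the half-disk $\{y=0,\ x^2\le z\le t-c\}$. Thicken these half-disks to disjoint balls $B_j$ in the slab, missing $Y_s$ and the rest of $L$. Each $\partial B_j$ consists of a disk in the top level and a complementary disk $D_j$, and $\alpha_j$ is unknotted in $B_j$. Let $Z$ be the closure of $Y_t\setminus\bigcup B_j$ in $Y_t$.

The other components of $L\cap f^{-1}[s,t]$ have no critical points, so the flow argument shows that $Y_t\cup\bigcup\alpha_j=Z\cup\bigcup B_j$ deformation retracts to $Y_s$. It also deformation retracts to $Z$, so $Y_s\hookrightarrow Z$ is a homotopy equivalence. Since $Y_t$ is obtained from $Z$ by gluing each $B_j\setminus\alpha_j$ along the disk $D_j$, Van Kampen's theorem gives
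\[
\pi_1(Y_t)=\pi_1(Y_s)*\Z*\dots*\Z .
\]
The lemma follows by passing the critical values in order and taking the direct limit.
\end{proof}

\subsection{Proof of Theorem \ref{split}}

We use the hyperboloid model, in which $\HH$ is a sheet of $\{\langle x,x\rangle=-1\}$ in Minkowski space $\R^{2,1}$. For a non-zero vector $v\in\R^{2,1}$, set
\[
f(x)=\langle x,v\rangle^2 .
\]
A unit speed geodesic $x(t)$ satisfies $x''=x$. Hence, along every geodesic,
\begin{equation}\label{convex}
f''=2\langle x',v\rangle^2+2\langle x,v\rangle^2\ \ge\ 2f .
\end{equation}

\begin{splitagain}
Let $\bg\subset M$ project injectively to a filling geodesic multi-curve in $\OO$. For every cyclic subgroup $H\le\Gamma$ we have $\rho^{-1}(H)=P*F$, where $F$ is free and $P$ is a peripheral, possibly trivial, subgroup of $\pi_1(M_\bg)$.
\end{splitagain}

\begin{proof}
Let $W=(\HH\times\Sone)/H$, and let $L$ be the preimage of $\bg$ under the covering $W\to M$. Then $W\setminus L$ is the cover of $M_\bg$ with fundamental group $\rho^{-1}(H)$. Let $g$ generate $H$, and choose $v$ with $gv=\pm v$ as follows.
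\begin{enumerate}
\item If $g$ has finite order, $v\in\HH$ is a fixed point of $g$ lying on no line of $\G$. It exists because $\gamma$ avoids the cone points. Here $f=\cosh^2d(\cdot,v)$.
\item If $g$ is parabolic, $v$ is a light-like vector fixed by $g$. Here $f=1/y^2$ in suitable upper half-plane coordinates in which $g$ fixes $\infty$.
\item If $g$ has an axis $a$, then $v$ is a unit space-like vector with $a=\HH\cap v^\perp$. Here $f=\sinh^2d(\cdot,a)$.
\end{enumerate}
The pullback of $f$ to $\HH\times\Sone$ is $H$-invariant, so it defines a smooth function on $W$, which we also call $f$. Take $r$ slightly larger than $\inf f$, and put $C=\{f\le r\}\subset W$.

We check the hypotheses of Lemma \ref{morse}. By the three formulas, $f$ has no critical point above its infimum. In $\HH$, the region $\{r\le f\le t\}$ lies between concentric circles, between concentric horocycles, or within bounded distance of $a$, and so it is compact modulo $H$. This gives (i). Each component of $L$ is smoothly parametrized by arc length along a line of $\G$, and $r>0$, so \eqref{convex} gives (ii). Condition (iii) will be visible from the description of $C\setminus L$ below. Therefore
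\[
\rho^{-1}(H)=\pi_1(C\setminus L)*(\text{a free group}),
\]
and it remains to show that $\pi_1(C\setminus L)$ is a free product of a peripheral group and a free group.

\medskip
\noindent\textbf{Case 1:} $g$ has finite order. For $r$ close to $1$, the set $C$ is a fibered solid torus disjoint from $L$. So $\pi_1(C\setminus L)\cong\Z$ is free.

\medskip
\noindent\textbf{Case 2:} $g$ is parabolic. The set $C$ lies over a horoball and is connected. For $r$ close to $0$ it projects into a product neighbourhood of an end of $M$ that misses the compact set $\bg$. So $C\cap L=\varnothing$ and $\pi_1(C)$ is peripheral.

\medskip
\noindent\textbf{Case 3:} $g$ is axial. The surface $S=f^{-1}(0)=(a\times\Sone)/H$ is a circle bundle over the circle $a/H$. If $a\in\G$, the unique graph over $a$ is $H$-invariant. It descends to a component $K\subset S$ of $L$ that meets each fiber of $S$ exactly once. If $a\notin\G$, put $K=\varnothing$. In either case $S\setminus K$ fibers over a circle with connected fibers, so \emph{$S\setminus K$ is connected}.

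The closed set $L\setminus K$ meets the compact surface $S$ transversely, in a finite set $Q$. By Lemma \ref{cross}, \emph{$Q$ is non-empty}. For $r$ close to $0$, the set $(L\setminus K)\cap C$ consists of one short arc through each point of $Q$, transverse to the levels of the signed distance to $a$. Hence $C$ is an interval bundle, possibly twisted, with zero section $S$ and with these arcs among its fibers.

Let $S_0$ be $S$ with small open disks around the points of $Q$ removed, and let $C_0$ be the part of the interval bundle over $S_0$. Then $C\setminus L$ deformation retracts to $C_0\setminus K$. Let $N\subset\operatorname{int}S_0$ be a closed regular neighbourhood of $K$, or a disk if $K=\varnothing$. By the two italicized facts, $S_0\setminus\operatorname{int}N$ is connected and has a boundary circle outside $\partial N$. So $S_0$ is obtained from $N$ by attaching only bands. Accordingly, $C_0$ is obtained by attaching only $1$-handles to the part $U$ of the bundle over $N$, and
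\[
\pi_1(C\setminus L)=\pi_1(U\setminus K)*(\text{a free group}).
\]
If $K=\varnothing$, then $U$ is a ball and the first factor is trivial. Otherwise $U$ is a tubular neighbourhood of $K$. Then $U\setminus K$ can be deformed into an arbitrarily thin punctured tube around $K$, which projects into a punctured tube around a component of $\bg$. So the first factor is peripheral.
\end{proof}

The choice $H=1$ recovers the freeness theorem \cite[Theorem 1.2]{CR}, although we have no separate need for it.

\begin{corollary}
The complement of the preimage of $\bg$ in the universal cover of $M$ has free fundamental group.
\end{corollary}

\begin{proof}
This group is contained in $\ker\rho$, which is free by Case 1.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{mainagain}
Let $M$ be an orientable Seifert-fibered space whose base is a hyperbolic $2$-orbifold $\OO$. If a link $\bg\subset M$ projects injectively to a filling geodesic multi-curve $\gamma\subset\OO$, then $M_\bg$ carries a complete hyperbolic metric of finite volume.
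\end{mainagain}

\begin{proof}
The manifold $M_\bg$ is the interior of a compact orientable manifold whose boundary is a non-empty union of tori. We verify the other hypotheses of Theorem \ref{thurston}.

A sphere in $M_\bg$ bounds a ball in $M$. This ball contains no component of $\bg$, because a closed geodesic represents a non-trivial element of $\Gamma$. So $M_\bg$ is irreducible. Its fundamental group surjects onto $\Gamma$, and so is not virtually abelian.

Finally, let $A\le\pi_1(M_\bg)$ be isomorphic to $\Z^2$. The group $H=\rho(A)$ is abelian, hence cyclic. By Theorem \ref{split} we have $A\le\rho^{-1}(H)=P*F$ with $P$ peripheral and $F$ free. By Theorem \ref{kurosh}, $A$ is conjugate into $P$, and so it is peripheral.
\end{proof}

\begin{remark}\label{funnels}
The proof also applies when $\Gamma$ is finitely generated and non-elementary and some punctures of $\OO$ are funnels. This includes the case of geodesic boundary, by attaching funnels. The only new possibility is that, in Case 3, no line of $\G$ crosses $a$. The proof of Lemma \ref{cross} then shows that $R$ covers a once-punctured disk around a funnel, so $R$ contains an open half-plane that is bounded by $a$ and covers this funnel. If $a$ belonged to $\G$, this would apply to the regions on both sides of $a$, and $\Gamma$ would be elementary. Hence $a\notin\G$. For $r$ close to $0$, the set $C$ then misses $L$ and can be pushed, in $W\setminus L$, into the part of $W$ over that half-plane. So $\pi_1(C)$ is peripheral, as in Case 2.
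\end{remark}

\end{document}
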